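# MATVEEV COMPLEXITY FROM HEEGAARD DIAGRAMS AND CRYSTALLIZATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deleting one region from a Heegaard diagram gives a spine of a 3-manifold, and so an upper bound for its Matveev complexity. It has been conjectured that the best such bound is always sharp. We prove this for all compact 3-manifolds with empty or connected boundary, orientable or not. In particular, the (non-minimal) Gem-Matveev complexity of a closed 3-manifold equals its Matveev complexity. For disconnected boundary the conjecture is false: we determine the bound exactly for acylindrical manifolds and, for each $b\ge2$, we construct hyperbolic manifolds with $b$ boundary components on which its error is arbitrarily large.

## 1. Introduction

The complexity $c(M)$ of a compact 3-manifold is the least number of true vertices of an almost simple spine of $M$ [12, 13]. Matveev observed that Heegaard diagrams produce such spines: attach the meridian discs to the Heegaard surface, and delete one region of the diagram. The surviving true vertices are the crossings which do not touch that region.

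Two invariants grew out of this observation. Casali applied it to the diagrams carried by edge-coloured graphs, obtaining the Gem-Matveev complexity [1, 2]. Cattabriga, Mulazzani and Vesnin applied it to all Heegaard diagrams of a compact manifold, obtaining the modified Heegaard complexity $c_{HM}(M)$ [7]. For closed manifolds the two approaches give the same number [6].

Equality between $c_{HM}$ and $c$ was conjectured for all compact orientable 3-manifolds in [7, Conjecture 4], and for all closed 3-manifolds in [6, Conjecture 7]. It has been checked for the manifolds in the catalogues of small crystallizations [3, 6], for some infinite families of lens spaces [5], and for a few manifolds with boundary [4]. A related count of crossings is compared with $c(M)$ by two-sided inequalities in [11].

This paper settles both conjectures. We prove that $c_{HM}(M)=c(M)$ whenever $\partial M$ is empty or connected (Theorem 6), which establishes the conjecture of [6] (Corollary 7). In fact, *every* simple spine of such a manifold comes from a Heegaard diagram.

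The method resembles the 2-symmetric transformation of Grasselli, Mulazzani and Nedela [10]. They insert a strip, called a block, which splits one cycle of a crystallization into two, and then cancel a different piece of the enlarged graph. We likewise insert strips which split meridian curves. They create many new crossings, but we place them so that all these crossings lie on one region, and that region is the piece we cancel.

For disconnected boundary the construction works only if one boundary component is adjacent at least twice to every true vertex. For acylindrical manifolds this condition characterizes $c_{HM}$ (Theorem 9). It leads to counterexamples to the conjecture of [7] with any number $b\ge2$ of boundary components (Theorem 12).

## 2. Preliminaries

We work in the PL category. The letter $M$ denotes a compact connected 3-manifold without spherical boundary components. We set $N=M$ if $\partial M\ne\emptyset$; otherwise $N$ is $M$ minus an open ball. Our reference for spines is [13].

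A *spine* of $M$ is a polyhedron $P\subset\operatorname{Int}N$ onto which $N$ collapses. It is *almost simple* if the link of each point embeds in the complete graph $K_4$, and *simple* if each link is a circle, a theta graph or $K_4$. The points with link $K_4$ are the *true vertices*.

If $P$ is simple, the points whose link is not a circle form the *singular set* $sP$. The components of $sP$ minus the true vertices are the *triple lines*, and those of $P-sP$ are the *faces*. A simple spine is *special* if it has a true vertex and all its faces are open discs. When $\partial M\neq\emptyset$, special spines are dual to ideal triangulations.

For a simple spine $P$, the manifold $N$ is the mapping cylinder of a locally injective map
$$\pi:\partial N\to P.$$
Thus $N$ is a quotient of $\partial N\times[0,1]$, with $(y,0)$ identified to $\pi(y)$. We call the points of $\pi^{-1}(x)$ the *sides* of $x$. A point of a face has two sides, a point of a triple line has three, and a true vertex has four. At a true vertex, the four germs of triple lines correspond to the triples of sides, and the six germs of faces to the pairs of sides.

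A subgraph of $K_4$ with no vertex of degree at most one is a circle, a theta graph or $K_4$. Hence a triangulated almost simple polyhedron which admits no collapse is the union of a simple polyhedron (possibly empty or disconnected) and a graph. This gives the following standard reduction.

**Lemma 1.** *If $M$ is neither $\mathbf S^3$ nor a handlebody, then it has a simple spine with $c(M)$ true vertices.*

*Proof.* Collapse a spine with $c(M)$ true vertices as far as possible, and let $P_2$ be its simple part. By hypothesis $P_2\neq\emptyset$. Since $N$ is connected, it is obtained from a regular neighbourhood of $P_2$ by adding 1-handles. After moving their attaching discs, we see that $N$ collapses to the union of $P_2$ with disjoint solid cylinders, whose bases are discs in the faces of $P_2$. Collapse each cylinder from one of its bases. The result is simple, with one new triple circle for each cylinder and no new true vertex. ∎

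A *reduced Heegaard diagram* $H=(\Sigma,\mathcal C',\mathcal C'')$ of $M$ consists of a closed surface splitting $M$ into two pieces $K',K''$, and of two transverse systems of curves on $\Sigma$, such that:

* $\mathcal C'$ bounds disjoint discs cutting $K'$ into a ball;
* $\mathcal C''$ bounds disjoint discs cutting $K''$ into a ball if $M$ is closed, and into a collar of $\partial M$ otherwise.

The *crossings* of $H$ are the points of $\mathcal C'\cap\mathcal C''$, and its *regions* are the components of $\Sigma-(\mathcal C'\cup\mathcal C'')$. We write $Q(H)$ for the union of $\Sigma$ with the two systems of discs.

The *modified Heegaard complexity* $c_{HM}(M)$ is the minimum, over all reduced diagrams $H$ and all regions $R$, of the number of crossings outside $\overline R$. This is the invariant of [6, 7]; we do not consider the later variant of [9]. Puncturing $R$ and collapsing the rest of it turns $Q(H)$ into a spine of $M$, so that [6, 7]
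$$c(M)\le c_{HM}(M).\tag{1}$$

A 4-coloured graph representing a closed manifold $M$ carries reduced Heegaard diagrams whose curves are bicoloured cycles. Restricting the above minimum to these diagrams defines the *extended Gem-Matveev complexity* $\tilde c_{GM}(M)$. Restricting it further to crystallizations defines the *(non-minimal) Gem-Matveev complexity* $c'_{GM}(M)$. By [6, Proposition 6], every closed $M$ satisfies
$$c_{HM}(M)=c'_{GM}(M)=\tilde c_{GM}(M).\tag{2}$$

## 3. From shaded spines to Heegaard diagrams

Let $P$ be a simple spine of $M$. A closed disc $X\subset\partial N$ is called a *shading* of $P$ if it satisfies the following conditions:

(I) the curve $\pi(\partial X)$ is *generic*: it avoids the true vertices, crosses the triple lines transversally, and meets itself only in transverse double points inside faces;

(II) each point of $sP$ has a side in $\operatorname{Int}X$ and a side outside $X$;

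(III) all components of $P-(sP\cup\pi(\partial X))$ are open discs.

Given a shading, define its *cap* to be the open disc
$$R=\big(\partial X\times(0,\tfrac12]\big)\cup\big(X\times\{\tfrac12\}\big),$$
and set $Q=P\cup R$.

**Proposition 2.** *There is a reduced Heegaard diagram $H$ of $M$ with $Q(H)=Q$. The cap $R$ is a region of $H$, and the crossings outside $\overline R$ are exactly the true vertices of $P$.*

*Proof.* At a double point of $\pi(\partial X)$ the two sheets of $R$ reach $P$ from different sides, because $\partial X$ is embedded. Hence (I) implies that $Q$ is simple. Its true vertices are:

* the true vertices of $P$;
* the points of $sP\cap\pi(\partial X)$;
* the double points of $\pi(\partial X)$.

Those of the first kind lie outside $\overline R$, and all the others lie on $\overline R$. By (III), every face of $Q$ is an open disc.

Colour the open ball $\operatorname{Int}X\times(0,\frac12)$ black and the rest of $M-Q$ white. Both colours occur among the three local chambers along each triple line of $Q$. For the lines in $sP$ this is (II). For those in $\pi(\partial X)$ it holds because $R$ separates black from white. At a true vertex, therefore, no three chambers have the same colour, so two are black and two are white.

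Call a face of $Q$ *black*, *white* or *mixed* according to the colours of the two adjacent chambers. Along a triple line there are two mixed germs of faces and one unmixed germ. At a true vertex there are one black germ, one white germ, and four mixed germs which together form a disc.

It follows that the closures of the mixed faces form a closed surface $\Sigma$. It splits $M$ into the closures $K'$ and $K''$ of the black and white parts. No point of $sQ$ has two black germs, so the closures of the black faces are disjoint discs, properly embedded in $K'$. The same holds for the white faces in $K''$. Let $\mathcal C'$ and $\mathcal C''$ be the boundaries of these two systems of discs. By the local description, they meet transversally and exactly at the true vertices of $Q$, and the regions they determine are the mixed faces.

The piece $K'$ is the image of the ball $X\times[0,\frac12]$. Identifications occur only over the points having two sides in $X$, and these points form the closed black faces. So the black discs cut $K'$ into a ball.

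In the same way, the white discs cut $K''\cap N$ into the closure of
$$\big(\partial N\times[0,1]\big)-\big(X\times[0,\tfrac12]\big),$$
which is a collar of $\partial N$. If $M$ is closed, this collar and the ball $M-\operatorname{Int}N$ form a ball. Thus $H=(\Sigma,\mathcal C',\mathcal C'')$ is reduced, and the mixed face $R$ is one of its regions. ∎

## 4. Bands and the construction of shadings

We say that a component $F$ of $\partial N$ *dominates* a simple spine $P$ if each true vertex has at least two sides in $F$. Up to and including Proposition 5, we assume one of the following:

(A) $P$ is simple and $F=\partial N$ is connected;

(B) $P$ is special and $F$ dominates $P$.

The shading will be a thickened tree in $F$. We first construct the part of the tree which lies over $sP$.

**Lemma 3.** *There is a finite forest $\tau_0\subset F\cap\pi^{-1}(sP)$ with the following properties, where $m(x)$ denotes the number of sides of $x$ in $\tau_0$:*

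a) *$m(x)\in\{1,2\}$ for every $x\in sP$, and $m(x)=2$ at true vertices;*

b) *the set $Z=\{y\in F-\tau_0\mid \pi(y)\in sP,\ m(\pi(y))=2\}$ is a finite union of disjoint closed arcs;*

c) *if $sP\ne\emptyset$, some lift of a triple line meets $\tau_0$ and is not contained in it.*

*Proof.* At each true vertex select two sides in $F$. On each triple line which is a circle, mark a point and select one of its sides; such circles occur only in case (A). The true vertices and the marked points divide $sP$ into edges.

Parametrize an edge by $[0,7]$. It has three lifts $e_1,e_2,e_3$ to $\partial N$. One or two of them start at a selected side, and one or two end at a selected side.

If only one lift lies in $F$, it starts and ends at selected sides, and we put all of it in $\tau_0$.

Otherwise, put in $\tau_0$ the segment $[0,1]$ of each lift starting at a selected side, and the segment $[6,7]$ of each lift ending at a selected side. Choose a lift $e_i$ of the first kind and a lift $e_j$ of the second kind, and add
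$$e_i[0,4]\cup e_j[3,7]\quad\text{if }i\ne j,\qquad\quad e_i[0,3]\cup e_k[2,5]\cup e_i[4,7]\quad\text{if }i=j.$$
Here $e_k$ is a lift in $F$ with $k\neq i$. No lift of such an edge is entirely contained in $\tau_0$.

Property a) is immediate. Property c) holds because some edge has at least two lifts in $F$.

Now let $s,s'$ be the selected sides of a true vertex and $w,w'$ the other two. The germs of triple lines adjacent to $s$ are $\{s,s',w\}$, $\{s,s',w'\}$ and $\{s,w,w'\}$. Only the last one can have a single lift in $F$. Hence the entire lifts contained in $\tau_0$ are pairwise disjoint arcs with distinct endpoints. All the other arcs of $\tau_0$ have a free end, so $\tau_0$ is a forest.

On each edge, the set where $m=2$ is a union of disjoint closed intervals. Over each of them exactly one lift misses $\tau_0$, and $Z$ consists of those of these lifts which lie in $F$. Two of them could meet only at an unselected side $w$ of a true vertex. But $\{s,s',w\}$ is the only germ adjacent to $w$ along which $m=2$. This proves b). ∎

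Next we deal with the faces which are not discs.

**Lemma 4.** *There is a finite union $\omega$ of disjoint arcs in $F-(\tau_0\cup Z)$ such that $\pi(\omega)$ is generic and all components of $P-(sP\cup\pi(\omega))$ are open discs.*

*Proof.* If all faces are discs, take $\omega=\emptyset$. Otherwise we are in case (A), so every side of every point lies in $F$.

Choose a finite family of arcs and closed curves in general position which cuts the faces into discs. Each triple line contains an open interval where $m=1$, so we may assume that the arcs end at distinct points of such intervals.

We lift this family in short pieces, each of which has two possible lifts. Near a double point, lift the two branches to different sides. Near an endpoint $x$, the two possible lifts end at different sides of $x$. Take one which misses $\tau_0$, and prolong it slightly across the triple line. It also misses $Z$, since $m(x)=1$. On a closed curve without double points, lift one short piece arbitrarily.

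Cover each remaining segment by one or two further pieces, overlapping their neighbours slightly. Lift them so that consecutive pieces lie on different sides along their overlap. The choice between one and two pieces removes the parity obstruction to doing so. Finally, perturb each overlap into a single transverse crossing.

The lifted pieces are disjoint arcs. Their projection is an isotopic copy of the original family with some short free ends attached, so it cuts the faces into discs. ∎

**Proposition 5.** *In both cases* (A) *and* (B)*, the spine $P$ has a shading.*

*Proof.* The set $\tau_0\cup\omega\cup Z$ is a forest in the closed connected surface $F$, and the complement of a forest is connected. We can therefore join the components of $\tau_0\cup\omega$ by arcs, one at a time, and obtain a tree $\tau$ disjoint from $Z$.

By general position, we may assume that $\tau-\tau_0$ meets $\pi^{-1}(sP)$ in finitely many points, with distinct projections. These points lie outside $\tau_0\cup Z$, so $m=1$ at their projections. Hence no point of $sP$ has three sides in $\tau$.

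Since $\pi$ is locally injective and $\partial N$ is compact, distinct sides of the same point are a definite distance apart. By compactness, $\tau$ has an open neighbourhood $U$ in which no point of $sP$ has three sides. If $sP\ne\emptyset$, we also require that $U$ does not contain the lift given by Lemma 3 c).

Let $X'\subset U$ be a regular neighbourhood of $\tau$. It is a disc, and $X'-(\tau_0\cup\omega)$ is connected. Push thin disjoint fingers of $\partial X'$ into $X'$, avoiding $\tau_0$, until the boundary runs along each arc of $\omega$. This gives a disc $X\subset U$ with
$$\tau_0\subset\operatorname{Int}X,\qquad\omega\subset\partial X.$$
A small perturbation fixing $\omega$ achieves (I). Condition (II) follows from Lemma 3 a) and the choice of $U$.

It remains to check (III). The graph $G=sP\cup\pi(\omega)$ cuts $P$ into open discs. The connected set $\pi(\partial X)$ meets $G$: this is clear if $\omega\neq\emptyset$, and otherwise $\partial X$ meets the lift of Lemma 3 c). Hence no simple closed curve in $P-(G\cup\pi(\partial X))$ can enclose a point of $\pi(\partial X)$ inside one of those discs. So all components of $P-(G\cup\pi(\partial X))$ are open discs. As $\pi(\omega)\subset\pi(\partial X)$, this is (III). ∎

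*Remark 1.* The arcs which complete the tree play the role of the blocks of [10]. Thickening only $\tau_0\cup\omega$ would give many caps, whereas just one region may be deleted. Each connecting arc thickens to a band which merges two caps. When the band runs across a white disc, it splits the boundary curve into two curves which face each other along it, as the block inserted in [10, Section 5] splits the cycle $C_0$. The crossings so created cost nothing, because they all lie on the cap.

**Theorem 6.** *If $\partial M$ is empty or connected, then $c_{HM}(M)=c(M)$.*

*Proof.* The sphere and the handlebodies have reduced diagrams without crossings. Any other $M$ has a simple spine with $c(M)$ true vertices, by Lemma 1. Since $\partial N$ is connected, this spine has a shading by Proposition 5. Proposition 2 gives $c_{HM}(M)\le c(M)$, and (1) gives the reverse inequality. ∎

**Corollary 7.** *Every closed connected 3-manifold $M$ satisfies*
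$$c(M)=c_{HM}(M)=c'_{GM}(M)=\tilde c_{GM}(M).$$
*In particular, on closed manifolds all these invariants are additive under connected sum.*

*Proof.* Combine Theorem 6 with (2) and with the additivity of $c$ [12]. ∎

*Remark 2.* A further invariant is defined in [1] by using only the crystallizations with the least number of vertices. It is not part of the two conjectures, and we make no claim about it.

## 5. Dominated spines

We now allow $\partial M$ to be disconnected. We call $M$ *acylindrical* if it is orientable, irreducible and boundary-irreducible, its boundary is non-empty, and every incompressible proper annulus is parallel to the boundary. Compact orientable hyperbolic manifolds with non-empty totally geodesic boundary are acylindrical.

Domination makes sense for an almost simple spine $P$ as well. The components of $M-P$ are collars of the components of $\partial M$, and $F$ *dominates* $P$ if at least two of the four local chambers at each true vertex lie in the collar of $F$. This property passes to every spine of $M$ contained in $P$.

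The next lemma is Matveev's simplification of spines [13, Theorem 2.2.4], with domination added. We go through the argument to check that domination survives.

**Lemma 8.** *Let $M$ be acylindrical. If $F$ dominates an almost simple spine with $n$ true vertices, then it dominates a special spine with at most $n$ true vertices.*

*Proof.* First, every almost simple spine of $M$ contains a simple one. Triangulate it, and take a minimal subcomplex which is still a spine. This subcomplex admits no collapse, and it is not a point since $M$ is not a ball. Suppose it has an edge lying in no triangle. A proper disc meeting the spine only at the midpoint of this edge cuts a ball off $M$. Discarding the open edge and the part of the spine in that ball gives a smaller spine, which is impossible. So the subcomplex is simple.

Among the simple spines dominated by $F$ with at most $n$ true vertices, choose $P$ with the fewest triple lines. No proper subpolyhedron of $P$ is a spine. Indeed, it would contain a simple spine, which would be a union of some but not all closed faces of $P$, and would have fewer triple lines.

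Suppose that a face contains a two-sided simple closed curve $\ell$ which bounds no disc in that face. The mapping cylinder over $\ell$ is a proper annulus $A$ with $A\cap P=\ell$. Note that, if $A$ separates $M$, each piece collapses onto its intersection with $P$. If $A$ is compressible, its boundary curves bound discs $D_1,D_2\subset\partial M$, which are nested or disjoint. So there are three cases.

* *$A$ is incompressible.* It is then parallel to $\partial M$ across a solid torus $W$. Hence $\overline{P-W}$ is a spine, a contradiction.

* *$D_1\subset D_2$.* Push $D_1$ slightly into $M$ along the collar. With $A$ it gives a proper disc, which cobounds a ball $B$ with $D_2$. This ball is the union of a thin slab along $D_1$ and a piece $W$ cut off by $A$. Now $M$ collapses to $\overline{M-B}$, which collapses to $\overline{P-W}$. This is again a contradiction.

* *$D_1\cap D_2=\emptyset$.* The sphere $A\cup D_1\cup D_2$ bounds a ball $W$, which is a 2-handle attached along $A$. Replace $P\cap W$ with its core disc, bounded by $\ell$. The result is a simple spine. It is dominated by $F$, since the mapping cylinder is unchanged outside $W$. The polyhedron $P\cap W$ is contractible and is not a disc, so it contains a triple line. Thus the number of triple lines has decreased, a contradiction.

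Every face of $P$ is therefore an open disc, a sphere or a projective plane. If $P$ had no true vertex, this would give $\chi(P)>0$, whereas $\chi(P)=\frac12\chi(\partial M)\le0$. So $P$ has a true vertex. Being connected, it has no closed face, and hence it is special. ∎

**Theorem 9.** *Let $M$ be acylindrical. Then $c_{HM}(M)$ is the least number of tetrahedra in an ideal triangulation of $M$ such that one boundary component contains at least two corners of every tetrahedron.*

*Proof.* These triangulations are the duals of the dominated special spines. By Propositions 5 and 2, each of them has at least $c_{HM}(M)$ tetrahedra.

Conversely, let $H$ and $R$ realize $c_{HM}(M)$. The complement of $Q(H)$ consists of an open ball in $K'$ and of collars of the boundary components. The region $R$ separates the ball from the collar of one component $F$, and puncturing $R$ merges the two. At each crossing two chambers lie in the ball, so $F$ dominates the resulting spine. After the rest of $R$ is collapsed, only the $c_{HM}(M)$ crossings outside $\overline R$ remain true vertices. Now apply Lemma 8. ∎

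## 6. Manifolds with disconnected boundary

Theorem 9 yields a homological lower bound for $c_{HM}$. For a component $F$ of $\partial M$, set
$$\beta(F)=\dim H_1(M,F;\mathbf Q)=\dim\operatorname{coker}\big(H_1(F;\mathbf Q)\to H_1(M;\mathbf Q)\big).$$

**Lemma 10.** *Consider an ideal triangulation of $M$ with $e$ edges, and let $t_i$ be the number of its tetrahedra with exactly $i$ corners in $F$. Then:*

a) *$\beta(F)\ge t_0+\frac12t_1-e$;*

b) *if $t_0=t_1=0$, then $\beta(F)\le e$.*

*Proof.* Let $P$ be the dual spine, and use rational coefficients.

a) The set $P_F=\pi(F)$ is a connected subcomplex of $P$. So $H_1(P,P_F)$ is the cokernel of $H_1(P_F)\to H_1(P)$, and is a quotient of $H_1(M,F)$. The cells outside $P_F$ are dual to the simplices with no corner in $F$. They comprise $t_0$ vertices, $(4t_0+t_1)/2$ edges and at most $e$ faces. Therefore
$$\beta(F)\ge\dim H_1(P,P_F)\ge\tfrac12(4t_0+t_1)-t_0-e.$$

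b) Regard $M$ as a union of truncated tetrahedra, and let $Y$ be the union of $F$ with the edges having both ends on $F$. Every loop in $M$ is homotopic to a closed edge path in $sP$. Each edge of this path lifts to $F$, because every triangle has a corner in $F$.

Where the path passes through a tetrahedron, the incoming and outgoing lifts reach corners of it which lie in $F$. These corners coincide or are joined by an edge of the tetrahedron, and that edge lies in $Y$. Hence the loop is homotopic into $Y$, and $H_1(Y)\to H_1(M)$ is onto. Since $Y$ is obtained from $F$ by attaching at most $e$ arcs, $\beta(F)\le e$. ∎

**Corollary 11.** *If $M$ is acylindrical, then $c_{HM}(M)\ge\min_F\beta(F)-\chi(M)$.*

*Proof.* An ideal triangulation with $t$ tetrahedra and $e$ edges satisfies $\chi(M)=e-t$. Apply Lemma 10 b) to the triangulation given by Theorem 9. ∎

We now look for triangulations with few edges in which no boundary component comes close to dominating. Fix $b\ge2$.

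The join of two 4-cycles $u_0u_1u_2u_3$ and $v_0v_1v_2v_3$ triangulates $\mathbf S^3$. Its quotient by the simultaneous rotation of both cycles is a singular triangulation of the lens space $L(4,1)$. It has two vertices $u,v$, one loop at each of them, and four edges from $u$ to $v$. Its tetrahedra are the classes $\Delta_k$ of $[u_0u_1v_kv_{k+1}]$, for $k\in\mathbf Z_4$. Any two consecutive ones share a triangle of type $uuv$ and a triangle of type $uvv$. Modify it as follows:

* perform a 2–3 move on the triangle $uvv$ between $\Delta_0$ and $\Delta_1$, obtaining tetrahedra of types $uuuv$, $uuuv$, $uuvv$;
* perform a 2–3 move on the triangle $uuv$ between $\Delta_2$ and $\Delta_3$, obtaining tetrahedra of types $uvvv$, $uvvv$, $uuvv$;
* perform $b-2$ moves of type 1–4, never in a tetrahedron of type $uuuv$ or $uvvv$.

The resulting triangulation $K_b$ has $b$ vertices, $4b$ edges and $3b$ tetrahedra. Each edge lies on a cycle of the 1-skeleton, loops being counted as cycles. Moreover:

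$(*)$ for each vertex, at least two tetrahedra have at most one corner at that vertex.

Let $p>4b$ be a prime. In the vector space of 1-cycles of $K_b$ over $\mathbf Z_p$, the vanishing of the coefficient of a given edge defines a hyperplane. Fewer than $p$ hyperplanes cannot cover the space, so some cycle $z$ is non-zero on every edge. Since $H_1(L(4,1);\mathbf Z_p)=0$, we have $z=\partial\varphi$ for some 2-chain $\varphi$.

Orient $L(4,1)$, so that each oriented triangle has a positive normal direction. Take copies $(\Delta,k)$, $k\in\mathbf Z_p$, of every tetrahedron $\Delta$ of $K_b$. Whenever a triangle $f$ leads from $\Delta$ to $\Delta'$ in the positive direction, glue $(\Delta,k)$ to $(\Delta',k+\varphi(f))$ along $f$. This defines a cyclic covering of $K_b$, branched over the edges. Let $M_{b,p}$ be the orientable manifold obtained by truncating its vertices.

**Theorem 12.** *For each $b\ge2$ and each prime $p>4b$, the manifold $M_{b,p}$ is hyperbolic with totally geodesic boundary and has exactly $b$ boundary components. Moreover,*
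$$c(M_{b,p})\le3bp\qquad\text{and}\qquad c_{HM}(M_{b,p})\ge(3b+1)p-8b.$$
*Hence $c_{HM}-c$ is unbounded on the orientable hyperbolic manifolds with $b$ boundary components.*

*Proof.* One turn around an edge $a$ of $K_b$ changes the index $k$ by $\pm z(a)$, which generates $\mathbf Z_p$. So the covering is connected, and each edge has a single preimage, whose valence is a multiple of $p$. Each vertex then has a single preimage too. Thus $M_{b,p}$ has $b$ boundary components and an ideal triangulation with $3bp$ tetrahedra and $4b$ edges. This gives
$$c(M_{b,p})\le3bp,\qquad\chi(M_{b,p})=4b-3bp.$$

By [8, Proposition 1.7], a compact manifold with an ideal triangulation all of whose edges have valence at least six is hyperbolic, with cusps at the boundary components of Euler characteristic zero and the other components totally geodesic. Here all valences are at least $p\ge11$, so every boundary component has negative Euler characteristic. Hence $M_{b,p}$ is hyperbolic with totally geodesic boundary, and in particular acylindrical.

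By $(*)$, we have $t_0+\frac12t_1\ge p$ for every boundary component $F$. Lemma 10 a) gives $\beta(F)\ge p-4b$. By Corollary 11,
$$c_{HM}(M_{b,p})\ge(p-4b)+(3bp-4b).\qquad∎$$

For example, $c(M_{2,17})\le102$, while $c_{HM}(M_{2,17})\ge103$.

*Remark 3.* The same construction applies with $K_b$ replaced by the join of two $r$-cycles, $r\ge3$. This triangulation of $\mathbf S^3$ has $r^2$ tetrahedra, and each vertex misses $r^2-2r$ of them. The resulting manifolds satisfy
$$c\le pr^2,\qquad c_{HM}\ge p(2r^2-2r)-2(r^2+2r).$$
Letting first $p$ and then $r$ grow, we see that no inequality $c_{HM}\le\lambda c+\mu$ with constants $\lambda<2$ and $\mu$ holds for all compact 3-manifolds.

*Remark 4.* Gem-Matveev complexity is extended to manifolds with boundary in [4], where it is shown to equal $c_{HM}$ for irreducible and boundary-irreducible manifolds [4, Proposition 1]. In that class it therefore equals $c$ when the boundary is connected, and Theorems 9 and 12 hold for it as well.
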